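\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\operatorname{tw}}

\title{Ramsey numbers of degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is $d$-degenerate if each of its subhypergraphs has a vertex of degree at most $d$. The Burr--Erd\H{o}s conjecture, proved by Lee, says that graphs of bounded degeneracy have linear Ramsey numbers. We determine the tower height of the answer for hypergraphs. For fixed $k\ge3$, $q\ge2$ and $d\ge d_0(k)$, the largest $q$-color Ramsey number of a $d$-degenerate $k$-uniform hypergraph on $n$ vertices is a tower of height $k-1$ with $n^{\Theta(1)}$ at the top. For $k=3$ this holds for all $d\ge2$. In particular, two-color Ramsey numbers of degenerate $3$-uniform hypergraphs can be exponential in a power of $n$, where the previous lower bound was $n^{3/2-o(1)}$.
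\end{abstract}

\section{Introduction}

Given a $k$-uniform hypergraph $H$ (a \emph{$k$-graph}, for short), the Ramsey number $r(H;q)$ is the least $N$ for which any $q$-coloring of the $k$-subsets of an $N$-element set produces a monochromatic copy of $H$. Ramsey~\cite{Ramsey} showed that it is always finite. For complete hypergraphs its growth is measured by the tower function, defined by $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. Erd\H{o}s and Rado~\cite{ER} proved that $r(K_n^{(k)};q)\le\tw_k(O(n))$. The stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR}) matches this for $q\ge4$, while for two colors and $k\ge3$ it gives only $\tw_{k-1}(\Omega(n^2))$.

Sparse graphs behave very differently from cliques. Say that $H$ is \emph{$d$-degenerate} if every nonempty $U\subseteq V(H)$ contains a vertex that lies in at most $d$ edges of $H[U]$. In 1975, Burr and Erd\H{o}s~\cite{BE} conjectured that $d$-degenerate graphs on $n$ vertices have Ramsey number $O_d(n)$. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} verified this for graphs of bounded degree, and Lee~\cite{Lee} proved the full conjecture. The bounded-degree theorem extends to hypergraphs~\cite{CFKO,NORS,CFS}; see Dragani\'c and Sudakov~\cite{DS} for the latest quantitative bounds.

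The statement about degeneracy does not extend. Kostochka and R\"odl~\cite{KR} found $1$-degenerate $4$-graphs with two-color Ramsey number $2^{\Omega(n^{1/3})}$. Conlon, Fox and R\"odl~\cite{CFR} studied the \emph{hedgehog}, the $3$-graph obtained from $t$ base vertices by extending each pair of them to an edge with a new vertex, called a \emph{spike}. They showed that its Ramsey number is exponential in $t$ for four colors but polynomial for two colors (see also~\cite{FL}). They also showed that hedgehogs of large uniformity have Ramsey numbers of tower type.

The case of $3$-graphs and two colors was the last to remain open. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} gave examples of bounded degeneracy with Ramsey number $\Omega(n\log n)$. Allen, Boyadzhiyska and Pavez-Sign\'e~\cite{ABP} then constructed $1$-degenerate examples with Ramsey number $\Omega(n^{3/2}/\log n)$, and proved a nearly matching upper bound for generalized hedgehogs. We know of no larger lower bound for any fixed degeneracy. In the other direction, Brada\v{c}, Fox and Sudakov~\cite{BFS} proved that $k$-graphs with $m$ edges and no isolated vertices have Ramsey number at most $\tw_k(O(\sqrt m))$, which for degenerate $3$-graphs is doubly exponential in $\sqrt n$.

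Write $f_k(n,d;q)$ for the maximum of $r(H;q)$ over all $d$-degenerate $k$-graphs $H$ with at most $n$ vertices. The results above leave the following problem.

\begin{question}\label{q:main}
For fixed $k\ge3$, $d$ and $q$, how fast does $f_k(n,d;q)$ grow? In particular, is $f_3(n,d;2)$ bounded by a polynomial in $n$?
\end{question}

Our main result determines the height of the tower for every uniformity and every number of colors, once $d$ exceeds a constant.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are constants $d_0$ and $c>0$ such that, for all $d\ge d_0$, all $q\ge2$ and all sufficiently large $n$,
\[
\tw_{k-1}(c\sqrt n)\le f_k(n,d;q)\le\tw_{k-1}\bigl(n^{600k^3dq\log q}\bigr).
\]
The upper bound holds for all $d\ge1$ and $n\ge2$.
\end{theorem}

Thus, with two colors, hypergraphs of bounded degeneracy already reach the height of the classical lower bound for cliques. With any number of colors, they stay one exponential below the Erd\H{o}s--Rado bound.

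We derive the upper bound from a new estimate for ordered Ramsey numbers, Theorem~\ref{thm:ordered}. Its proof adapts the \emph{skeletons} that Brada\v{c}, Morawski, Sudakov and Wigderson~\cite{BMSW} introduced to study ordered graphs with $m$ edges, and combines them with the embedding procedure of Dragani\'c and Sudakov~\cite{DS}.

For $3$-graphs we can take the degeneracy to be as small as $2$.

\begin{theorem}\label{thm:three}
There is $c>0$ such that, for all sufficiently large $n$,
\[
f_3(n,2;2)\ge 2^{cn^{1/8}}\qquad\text{and}\qquad f_3(n,3;2)\ge2^{c\sqrt n}.
\]
\end{theorem}

Hence $f_3(n,d;q)=2^{n^{\Theta(1)}}$ for all fixed $d,q\ge2$, and the second part of Question~\ref{q:main} has a negative answer for every $d\ge2$.

The $2$-degenerate example also follows an idea from~\cite{BMSW}. There, one extra edge at each subdividing vertex of a subdivided transitive tournament makes the oriented Ramsey number superpolynomial, because in an iterated blow-up such a vertex cannot leave the part containing two of its neighbors. We give each spike of a hedgehog a second edge and color an iterated blow-up so that some spike would have to lie in two disjoint parts at once.

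The $3$-degenerate example is a hedgehog with three edges at each spike. Among hypergraphs of this shape, its Ramsey number is as large as possible up to the constant in the exponent.

\begin{theorem}\label{thm:spikes}
For all $d\ge1$ and $q\ge2$ there is $C$ such that the following holds. Let $H$ be a $3$-graph on $n$ vertices, and suppose that some set $S$ of vertices of degree at most $d$ meets every edge exactly once. Then $r(H;q)\le2^{C\sqrt n}$.
\end{theorem}

We do not determine the power of $n$ at the top of the tower in general, although Theorem~\ref{thm:spikes} suggests that it may be $1/2$. Our lower bounds also do not cover $d=1$ for $k=3$, or $d<d_0(k)$ for $k\ge4$.

\medskip
Section~\ref{sec:upper} contains the ordered Ramsey theorem, an outline of its proof, and the deduction of the upper bound in Theorem~\ref{thm:main}. In Section~\ref{sec:lower} we give the three lower bound constructions and prove Theorem~\ref{thm:spikes}.

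\paragraph{Notation and terminology:}
An ordered graph is a graph with a linear order on its vertices, and $[N]=\{1,\dots,N\}$ always carries its usual order. For sets of vertices, $A<B$ means that all of $A$ precedes all of $B$. A \emph{list} is a finite sequence of vertices, with repetitions allowed. The empty list and the list itself count among its prefixes. Logarithms are to base $2$.

\section{Proof of the upper bound}\label{sec:upper}

The main step is a statement about graphs in which the order of the vertices is only partly prescribed.

\begin{definition}
An \emph{$(L,D)$-layering} of a graph $G$ is a partition of $V(G)$ into possibly empty sets $V_1,\dots,V_L$ such that each $v\in V_a$ has at most $D$ neighbors in $V_a\cup\dots\cup V_L$. A \emph{layered copy} of $G$ in an ordered graph $\Gamma$ is an embedding $\phi$ of $G$ into $\Gamma$ with $\phi(V_a)<\phi(V_b)$ whenever $a<b$.
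\end{definition}

\begin{theorem}\label{thm:ordered}
Let $q\ge2$ and $L,D,n\ge1$ be integers, and let $N\ge9n^2q^{66qDL}$. In every $q$-coloring of the pairs of $[N]$, some color contains a layered copy of every graph on at most $n$ vertices with a given $(L,D)$-layering.
\end{theorem}

We will use this with $D$ constant and $L$ about $\log n$, in which case the bound is polynomial in $n$.

\subsection{Proof outline}

At the cost of $k-2$ exponentials, the argument of Erd\H{o}s and Rado finds a set of vertices on which the color of a $k$-set depends only on its two smallest elements. To embed $H$ there, it suffices to order $V(H)$ and find a monochromatic ordered copy of the graph formed by the first two vertices of each edge. The choice of order matters. If the base of a hedgehog comes first, this graph is a large clique and we lose another exponential. If the spikes come first, it is a forest. In general we repeatedly remove the vertices of small degree and put them first. This gives a graph with an $(L,D)$-layering, where $D=O(1)$ and $L=O(\log n)$.

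After splitting each layer into independent sets, one could apply the general bounds on ordered Ramsey numbers of Conlon, Fox, Lee and Sudakov~\cite{CFLS} and of Balko and Grinerov\'a~\cite{BG}. They give $n^{O((\log\log n)^{q-1})}$, which is not polynomial. To do better, we use the fact that a coloring on polynomially many vertices already has many monochromatic cliques of order $C\log n$. Such a clique has room for a constant number of vertices per layer.

A skeleton in the sense of~\cite{BMSW} is a clique interlaced with large sets that lie in its common neighborhood. It is found by starting from many cliques, freezing every other vertex, and discarding the gaps in which too few choices remain. The frozen vertices then keep the remaining sets in the right order. We would like to put one layer in each gap, but we also need edges inside and between the gaps. So we leave a block of $4D$ clique vertices in each gap, instead of a single one. As in~\cite{DS}, the vertices of a block serve as witnesses: they are common neighbors of everything embedded so far, and a counting argument shows that they cannot be the only ones.

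The count controls only the clique as a whole, so an individual block may fail. This is handled by the discarding step. We start with $2L$ blocks and show that in some clique at least $L$ of them work for \emph{every} possible list of earlier neighbors. The usable gaps are therefore known before the embedding begins, and we assign the layers to them in order.

Subsection~\ref{sub:skeleton} defines and finds the skeletons, Subsection~\ref{sub:embed} embeds layered graphs into them, and Subsection~\ref{sub:finish} returns to hypergraphs.

\subsection{Finding skeletons}\label{sub:skeleton}

Fix positive integers $L,D,n$ and put $s=2L(4D+1)+1$. Let $\Gamma$ be an ordered graph. We write any clique of order $s$ in $\Gamma$ as
\[
\{u_0\}<W_1<\{u_1\}<W_2<\dots<W_{2L}<\{u_{2L}\},\qquad W_i=\{w_{i,1}<\dots<w_{i,4D}\},
\]
and call the $u_i$ its \emph{separators} and the $W_i$ its \emph{blocks}. For $i\in[2L]$, $j\in[4D]$ and a list $\mathbf x$, let $C_{i,j}(\mathbf x)$ be the set of vertices $y$ such that
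\begin{itemize}
\item $u_{i-1}<y<u_i$;
\item $y$ is adjacent to all of $W_1\cup\dots\cup W_{i-1}$ and to $w_{i,1},\dots,w_{i,j-1}$;
\item $y$ is adjacent to every entry of $\mathbf x$.
\end{itemize}
Note that $C_{i,j}(\mathbf x)$ is determined by $\mathbf x$, the separators, and the block vertices that precede $w_{i,j}$.

\begin{definition}
The block $W_i$ is \emph{bad} if there are a list $\mathbf x$ of length $D$ and a set $J\subseteq[4D]$ of size $3D$ such that, for each $j\in J$, some prefix $\mathbf x'$ of $\mathbf x$ satisfies
\[
w_{i,j}\in C_{i,j}(\mathbf x')\qquad\text{and}\qquad |C_{i,j}(\mathbf x')|<n.
\]
Otherwise $W_i$ is \emph{good}. An \emph{$(L,D,n)$-skeleton} is a clique of order $s$ with at least $L$ good blocks.
\end{definition}

The next lemma shows that a graph with many cliques has a skeleton. The estimate for a single block is the counting argument of~\cite[Lemma 2.2]{DS}.

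\begin{lemma}\label{lem:skeleton}
If an ordered graph $\Gamma$ on $N$ vertices has more than $(64n^3/N^2)^{DL}N^s$ cliques of order $s$, then it contains an $(L,D,n)$-skeleton.
\end{lemma}

\begin{proof}
Suppose that the separators and $W_1,\dots,W_{i-1}$ are given. We first bound the number of choices of $W_i$ that make it bad. There are $N^D$ choices for $\mathbf x$ and at most $2^{4D}$ for $J$. Now choose $w_{i,1},\dots,w_{i,4D}$ in this order. When we reach $w_{i,j}$, the sets $C_{i,j}(\mathbf x')$ are already determined for all prefixes $\mathbf x'$ of $\mathbf x$. They are nested, so the union of those of size less than $n$ has size less than $n$. Hence there are at most $n$ choices for $w_{i,j}$ if $j\in J$, and at most $N$ otherwise. In total, the number of bad choices of $W_i$ is at most
\[
N^D\cdot2^{4D}\cdot n^{3D}N^D=(16n^3N^2)^D.
\]

A clique of order $s$ that is not a skeleton has at least $L$ bad blocks. To count such cliques, choose $L$ indices at which the block is required to be bad, then the $2L+1$ separators, and then the blocks from left to right. Since $s=8DL+2L+1$, this gives at most
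\[
4^L\cdot N^{2L+1}\cdot(16n^3N^2)^{DL}\cdot N^{4DL}\le\left(\frac{64n^3}{N^2}\right)^{DL}N^s
\]
cliques. By assumption, $\Gamma$ has more cliques than this.
\end{proof}

\subsection{Greedy embedding}\label{sub:embed}

We now show that a skeleton is enough to embed any layered graph. Within one layer we run the procedure of~\cite{DS}.

\begin{lemma}\label{lem:embed}
Let $G$ be a graph on at most $n$ vertices with an $(L,D)$-layering $V_1,\dots,V_L$. If an ordered graph $\Gamma$ contains an $(L,D,n)$-skeleton, then it contains a layered copy of $G$.
\end{lemma}

\begin{proof}
Let $i_1<\dots<i_L$ be indices of good blocks. We embed the layers in the order $V_L,V_{L-1},\dots,V_1$. Suppose that $V_{a+1},\dots,V_L$ have been embedded, and put $i=i_a$. For each unembedded $v\in V_a$, let $\mathbf x(v)$ be the current list of the images of its embedded neighbors, in the order in which they were embedded. By the definition of a layering, this list has length at most $D$ throughout the embedding of $V_a$.

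We perform rounds $j=4D,4D-1,\dots,1$. At the start of round $j$, call an unembedded $v\in V_a$ \emph{active} if $|C_{i,j}(\mathbf x(v))|\ge n$. Choose a maximal independent set among the active vertices, and map its members one at a time to unused vertices of their sets $C_{i,j}(\mathbf x(v))$. Their lists do not change during the round, by independence. An unused vertex is always available, since fewer than $n$ vertices have been used. Every edge of $G$ between embedded vertices is mapped to an edge of $\Gamma$.

We claim that at the start of round $j$,
\begin{equation}\label{eq:witness}
w_{i,j}\in C_{i,j}(\mathbf x(v))\qquad\text{for every unembedded }v\in V_a.
\end{equation}
The first two conditions in the definition of $C_{i,j}$ hold because $w_{i,j}$ belongs to the skeleton. For the third, each earlier image was chosen from a set of the form $C_{i',j'}(\cdot)$ with either $i'>i$, or $i'=i$ and $j'>j$. In both cases it is adjacent to $w_{i,j}$. This proves \eqref{eq:witness}.

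Suppose that some $v\in V_a$ is still unembedded after the last round. By maximality, each round in which $v$ was active embedded a new neighbor of $v$. So $v$ was active in at most $D$ rounds and inactive in at least $3D$. Extend the final list of $v$ arbitrarily to a list $\mathbf x$ of length $D$. In each inactive round $j$, the list of $v$ was a prefix $\mathbf x'$ of $\mathbf x$ with $|C_{i,j}(\mathbf x')|<n$, and $w_{i,j}\in C_{i,j}(\mathbf x')$ by \eqref{eq:witness}. Thus $W_i$ is bad, a contradiction.

All of $V_a$ is therefore embedded, strictly between $u_{i_a-1}$ and $u_{i_a}$. As $i_1<\dots<i_L$, the resulting copy of $G$ is layered.
\end{proof}

\subsection{Putting things together}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $s=2L(4D+1)+1\le11DL$ and $R=q^{qs}$, so that $N\ge9n^2R^6$. By the Erd\H{o}s--Szekeres bound~\cite{ES}, every set of $R$ vertices contains a monochromatic clique of order $s$. Each such clique lies in $\binom{N-s}{R-s}$ sets of size $R$, so some color has at least
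\[
\frac1q\binom NR\Big/\binom{N-s}{R-s}\ge\frac1q\left(\frac NR\right)^s\ge\frac{N^s}{R^{12DL}}>\left(\frac{64n^3}{N^2}\right)^{DL}N^s
\]
cliques of order $s$. By Lemma~\ref{lem:skeleton} this color contains an $(L,D,n)$-skeleton, and Lemma~\ref{lem:embed} completes the proof.
\end{proof}

To pass from graphs to hypergraphs we use the following form of the Erd\H{o}s--Rado argument~\cite{ER}. We include the proof to make the bound explicit.

\begin{lemma}\label{lem:ER}
Let $k\ge3$, $q\ge2$, $M\ge\max\{q,2k\}$ and $N\ge\tw_{k-1}(M^{2k})$. For every $q$-coloring $\chi$ of the $k$-subsets of $[N]$, there are a set $X\subseteq[N]$ of size $M$ and a $q$-coloring $\psi$ of the pairs of $X$ such that
\[
\chi(\{x_1,\dots,x_k\})=\psi(\{x_1,x_2\})\qquad\text{for all }x_1<\dots<x_k\text{ in }X.
\]
\end{lemma}

\begin{proof}
We first reduce the uniformity by one. Let $j\ge3$, and consider a $q$-coloring of the $j$-subsets of an ordered set $S_0$ of size at least $q^{2m^{j-1}}$. For $i=1,\dots,m$, let $x_i=\min S_{i-1}$. Classify the vertices $y\in S_{i-1}\setminus\{x_i\}$ by the colors of the sets $T\cup\{y\}$, where $T$ ranges over the $(j-1)$-subsets of $\{x_1,\dots,x_i\}$ that contain $x_i$, and let $S_i$ be a largest class. There are at most $m^{j-2}$ such sets $T$. So, as long as $|S_{i-1}|\ge2$,
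\[
|S_i|\ge\frac{|S_{i-1}|-1}{q^{m^{j-2}}}\ge\frac{|S_{i-1}|}{q^{2m^{j-2}}}.
\]
By induction $|S_i|\ge q^{2m^{j-2}(m-i)}$, and the process runs for all $m$ steps. Give each $(j-1)$-subset $T$ of $\{x_1,\dots,x_m\}$, with largest element $x_i$, the common color of the sets $T\cup\{y\}$ for $y\in S_i$. Then every $j$-subset of $\{x_1,\dots,x_m\}$ has the same color as the set of its $j-1$ smallest elements.

Now set $N_2=M$ and $N_j=q^{2N_{j-1}^{j-1}}$ for $3\le j\le k$. Applying the reduction for $j=k,k-1,\dots,3$ proves the lemma whenever $N\ge N_k$. Since $N_{j-1}\ge\max\{q,2k\}$, we have
\[
\log\bigl(N_j^{2k}\bigr)=2k\cdot2\log q\cdot N_{j-1}^{j-1}\le N_{j-1}^{j+2}\le N_{j-1}^{2k}.
\]
Hence $N_k\le N_k^{2k}\le\tw_{k-1}(M^{2k})$.
\end{proof}

The last ingredient turns a degenerate hypergraph into a layered graph.

\begin{lemma}\label{lem:layers}
Let $H$ be a $d$-degenerate $k$-graph with at most $n$ vertices, and put $L=\lfloor\log n\rfloor+1$ and $D=2k^2d$. There is a graph $G$ on $V(H)$ with an $(L,D)$-layering such that, for every edge $e$ of $H$, each vertex of $e$ in the first layer meeting $e$ is adjacent in $G$ to all other vertices of $e$.
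\end{lemma}

\begin{proof}
Let $U_1=V(H)$. Given $U_a$, let $V_a$ be the set of vertices of degree at most $2kd$ in $H[U_a]$, and let $U_{a+1}=U_a\setminus V_a$. By degeneracy, $H[U_a]$ has at most $d|U_a|$ edges, so its degrees sum to at most $kd|U_a|$. It follows that $|U_{a+1}|\le|U_a|/2$. Hence $U_{L+1}$ is empty and $V_1,\dots,V_L$ is a partition of $V(H)$.

Join $u$ and $v$ in $G$ if some edge $e$ of $H$ contains both, and one of them lies in the first layer meeting $e$. Suppose that $v\in V_a$ and $u\in U_a$ are joined because of $e$. The first layer meeting $e$ contains $u$ or $v$, so it has index at least $a$, and $e\subseteq U_a$. There are at most $2kd$ such edges $e$ containing $v$. Thus $v$ has at most $2kd(k-1)\le D$ neighbors in $U_a=V_a\cup\dots\cup V_L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $H$ be a $d$-degenerate $k$-graph with at most $n$ vertices, where $n\ge2$. Take $G$, $L$ and $D$ from Lemma~\ref{lem:layers}, and let $M=9n^2q^{66qDL}$. Clearly $M\ge\max\{q,2k\}$. Since $L\le2\log n$ and $9n^2\le n^6$,
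\[
M^{2k}\le n^{2k(6+264k^2dq\log q)}\le n^{600k^3dq\log q}.
\]
It is therefore enough to find a monochromatic copy of $H$ in any $q$-coloring $\chi$ of the $k$-subsets of $[N]$, where $N=\tw_{k-1}(M^{2k})$.

Let $X$ and $\psi$ be given by Lemma~\ref{lem:ER}. By Theorem~\ref{thm:ordered}, there is a layered copy $\phi$ of $G$ in $X$ all of whose edges have the same color $\gamma$ under $\psi$. Consider an edge $e$ of $H$, and let $x_1<\dots<x_k$ be the elements of $\phi(e)$. Because the copy is layered, $x_1$ is the image of a vertex in the first layer meeting $e$. So $\{x_1,x_2\}$ is the image of an edge of $G$, and $\chi(\phi(e))=\psi(\{x_1,x_2\})=\gamma$. Thus $\phi$ is a monochromatic copy of $H$.
\end{proof}

\section{Larger hedgehogs}\label{sec:lower}

In each construction of this section, a monochromatic copy of a sparse $k$-graph would force a homogeneous configuration in an auxiliary coloring of $(k-1)$-sets. We begin with the two $3$-graphs needed for Theorem~\ref{thm:three}.

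\begin{definition}
The $3$-graph $A_t$ has base $[t]$. For every two disjoint pairs $P,P'\subseteq[t]$ it has a new vertex $z$ and the two edges $P\cup\{z\}$ and $P'\cup\{z\}$.

The $3$-graph $B_t$ has base $\{0,1,\dots,t\}$. For all $1\le i<j\le t$ it has a new vertex $z$ and the three edges $\{0,i,z\}$, $\{0,j,z\}$ and $\{i,j,z\}$.
\end{definition}

In both cases the base spans no edge, so $A_t$ is $2$-degenerate and $B_t$ is $3$-degenerate. For $t\ge2$ they have at most $t^4$ and $t^2$ vertices, respectively. Theorem~\ref{thm:three} therefore follows from the next two lemmas, applied with $h=\lfloor(n/16)^{1/8}\rfloor$ and $t=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{lem:A}
For every $h\ge2$ we have $r(A_{2h^2};2)>2^h$.
\end{lemma}

\begin{proof}
We color the triples of $\{0,1\}^h$. A \emph{part} is the set of all strings with a given prefix. Any two parts are nested or disjoint, and each part with more than one element splits into two halves according to the next digit. Given three distinct strings, consider the smallest part containing all of them. Exactly two of them lie in the same half of it, and we call these two the \emph{close pair}. If a part contains $x$ and $y$ but not $z$, then it lies inside one half of the smallest part containing $x,y,z$, so $\{x,y\}$ is the close pair of $\{x,y,z\}$.

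By the probabilistic bound of Erd\H{o}s~\cite{Erdos}, there is a red-blue coloring $F$ of the pairs of $\{0,1\}^h$ with no monochromatic clique of order $2h$. Give each triple the $F$-color of its close pair. Suppose that this coloring contains a monochromatic copy of $A_{2h^2}$, say a red one, and let $X$ be the image of its base.

There are two disjoint parts that each contain at least $2h$ elements of $X$. To see this, start from the whole set and repeatedly pass to a half containing the larger share of $X$. If the other half always had at most $2h-1$ elements of $X$, then after $h$ steps we would conclude that $|X|\le h(2h-1)+1<2h^2$.

By the choice of $F$, each of the two parts contains a pair of elements of $X$ that is blue in $F$. Call these pairs $P$ and $P'$, and let $z$ be the image of their common spike. It lies outside at least one of the two parts, say the one containing $P$. Then $P$ is the close pair of $P\cup\{z\}$, so this edge is blue, a contradiction.
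\end{proof}

The second lemma uses the classical parity coloring of triples.

\begin{lemma}\label{lem:B}
For every $t\ge2$ we have $r(B_t;2)>2^{t/2-1}$.
\end{lemma}

\begin{proof}
Let $N=\lfloor2^{t/2-1}\rfloor$. Assign independent uniform values $F(xy)\in\mathbb Z_2$ to the pairs of $[N]$, and put $\chi(xyz)=F(xy)+F(xz)+F(yz)$. For fixed $x$, the values $\chi(xyz)$ are independent and uniform, because $F(yz)$ appears in only one of them. Hence the expected number of choices of a vertex $x$ and a $t$-set $T\not\ni x$ such that $\chi(xyz)$ is constant over the pairs $yz$ in $T$ is at most
\[
N\binom Nt2^{1-\binom t2}\le\frac2{t!}\,2^{(t/2-1)(t+1)-\binom t2}=\frac1{t!}<1.
\]
Fix $F$ for which there is no such choice.

The colors of the four triples in any $4$-set sum to zero, since every pair is counted twice. So if three of them have color $\gamma$, the fourth does too. In a copy of $B_t$ in color $\gamma$ with base $x_0,\dots,x_t$, we would therefore have $\chi(x_0x_ix_j)=\gamma$ for all $1\le i<j\le t$. This contradicts the choice of $F$.
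\end{proof}

For higher uniformity, the auxiliary coloring needs four colors to reach the right height. The next lemma shows that any fixed number of colors can be simulated with two, at the price of a larger constant degeneracy. Coloring a set according to whether it is homogeneous is a standard device for off-diagonal Ramsey numbers; the point here is that the large clique usually excluded in red can be replaced by a sparse hypergraph.

\begin{lemma}\label{lem:transfer}
Let $k\ge3$, $Q\ge2$ and $p=r(K_k^{(k-1)};Q)$. For every $(k-1)$-graph $G$ with $m\ge1$ edges and no isolated vertices, there is a $\binom{p-1}{k-1}$-degenerate $k$-graph $H$ with at most $2km+p$ vertices such that $r(H;2)\ge r(G;Q)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $G$. For each $i<m$, take a set $Z_i$ of $k-1$ new vertices, and form a sequence by listing $e_i$, then $Z_i$, then $e_{i+1}$. Any $k$ consecutive terms of this sequence include a vertex of $Z_i$ and meet only one of its first and last thirds, so they are distinct. Let $H'$ be the $k$-graph on $V(G)\cup Z_1\cup\dots\cup Z_{m-1}$ whose edges are all these sets of $k$ consecutive terms.

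Every edge of $H'$ contains a new vertex, and every new vertex lies in at most $k$ edges, so $H'$ is $k$-degenerate. Let $H$ be the disjoint union of $H'$ and $K_p^{(k)}$. It has at most $2km+p$ vertices. As $p\ge k+1$, we have $\binom{p-1}{k-1}\ge k$, so $H$ is $\binom{p-1}{k-1}$-degenerate.

Let $N=r(G;Q)-1$, and let $F$ be a $Q$-coloring of the $(k-1)$-subsets of $[N]$ with no monochromatic copy of $G$. Color a $k$-set red if all its $(k-1)$-subsets have the same $F$-color, and blue otherwise. By the definition of $p$, every set of $p$ vertices contains a red $k$-set. Hence there is no blue copy of $K_p^{(k)}$, and so none of $H$.

Suppose that there is a red copy of $H'$. In each of our sequences, two successive sets of $k-1$ consecutive terms lie in a common edge of $H'$, so their images have the same $F$-color. Moving along the $i$th sequence shows that the images of $e_i$ and $e_{i+1}$ have the same $F$-color. This holds for all $i<m$, so $F$ contains a monochromatic copy of $G$, a contradiction.
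\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
It suffices to treat $q=2$. We use the following result of Brada\v{c}, Fox and Sudakov~\cite{BFS}: for every $j\ge2$ there is $c_j>0$ such that, for all large $m$, some $j$-graph $G$ with at most $m$ edges and no isolated vertices has $r(G;4)\ge\tw_j(c_j\sqrt m)$. (For $j=2$ one can take a clique.)

Let $p=r(K_k^{(k-1)};4)$ and $d_0=\binom{p-1}{k-1}$. Take such a $G$ with $j=k-1$ and $m=\lfloor(n-p)/(2k)\rfloor$. Lemma~\ref{lem:transfer} gives a $d_0$-degenerate $k$-graph $H$ with at most $n$ vertices and
\[
r(H;2)\ge\tw_{k-1}(c_{k-1}\sqrt m)\ge\tw_{k-1}(c\sqrt n)
\]
for a suitable $c=c(k)>0$.
\end{proof}

It remains to prove Theorem~\ref{thm:spikes}, which applies to $B_t$ with $S$ its set of spikes. We need the theorem of Dragani\'c and Sudakov~\cite[Theorem 1.4]{DS} that $r(G;Q)\le Q^{16Q\sqrt m}$ for every $Q\ge2$ and every graph $G$ with at most $m$ edges and no isolated vertices.

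\begin{proof}[Proof of Theorem~\ref{thm:spikes}]
Put $t=4d+2$ and $Q=q^{qt}$. Choose an integer $N=2^{O(\sqrt n)}$, with the implied constant depending on $d$ and $q$, that exceeds each of $n^2$, $q2^{qt}$ and $Q^{16Q\sqrt{dn}}$. Let $\chi$ be a $q$-coloring of the triples of $X\cup Y$, where $X$ and $Y$ are disjoint sets of size $N$.

For a color $\gamma$ and a nonempty family $\mathcal P$ of at most $d$ pairs from $X$, let $Z_\gamma(\mathcal P)$ be the set of $y\in Y$ such that $\chi(P\cup\{y\})=\gamma$ for all $P\in\mathcal P$. There are at most $qN^{2d}$ such sets. Pick $y_1,\dots,y_{qt}\in Y$ independently and uniformly at random. A fixed set of size less than $n\le\sqrt N$ contains $y_i$ for at least $t$ indices $i$ with probability at most $2^{qt}N^{-t/2}$. Since
\[
qN^{2d}\cdot2^{qt}N^{-t/2}=\frac{q2^{qt}}N<1,
\]
we can fix the $y_i$ so that every set $Z_\gamma(\mathcal P)$ containing $y_i$ for at least $t$ indices has size at least $n$.

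Color each pair $P$ from $X$ with the vector $(\chi(P\cup\{y_i\}))_{i\le qt}$. This uses at most $Q$ colors. The pairs $e\setminus S$, for $e\in E(H)$, form a graph with at most $dn$ edges. By the theorem quoted above and the fact that $N\ge n$, there is an injection $\phi\colon V(H)\setminus S\to X$ under which all these pairs receive the same vector. Some color $\gamma$ occurs at least $t$ times in this vector.

For each non-isolated $z\in S$, let $\mathcal P_z=\{\phi(e\setminus\{z\}):z\in e\in E(H)\}$. The set $Z_\gamma(\mathcal P_z)$ contains $y_i$ for at least $t$ indices, so it has at least $n$ elements. We can thus map these vertices $z$ to distinct elements of their sets $Z_\gamma(\mathcal P_z)$, and the isolated vertices of $S$ to unused elements of $Y$. This gives a copy of $H$ in color $\gamma$, so $r(H;q)\le2N$.
\end{proof}

\end{document}
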